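\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\kk}{\bm{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HB}{H_{\mathrm{B}}}
\newcommand{\LB}{L_{\mathrm{B}}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exponential dephasing and localization in a super-Ohmic reservoir
with anharmonicity of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Second-order Born-Markov theory predicts that anharmonicity turns the
partial dephasing caused by a super-Ohmic reservoir into an exponential
decay. We prove this without any approximation, for an anharmonic region
of any finite size, a bounded anharmonic potential of any strength, any
system-reservoir coupling, and any positive temperature. There is exactly
one exception: coherence survives if the polaron displacement is a period
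of the potential. We also obtain a convergent expansion of the dephasing
rate around the full anharmonic reservoir. The results are applied to the
localization of an electron in a pair of quantum dots.
\end{abstract}

\maketitle

Whether an environment destroys a superposition entirely, or only reduces
its visibility, is a basic question about open quantum systems. The answer
decides if the environment can select classical alternatives
\cite{zurek}, and also how long a solid-state qubit can store a phase.

For a two-level system coupled linearly and diagonally to harmonic modes
the answer is known exactly. With a super-Ohmic spectral density, such as
that of bulk acoustic phonons, a finite part of the coherence survives
forever \cite{krummheuer}. Machnikowski \cite{machnikowski} argued that
this plateau disappears in an anharmonic reservoir, because thermal phonons
scatter on the state-dependent lattice distortion. He found the resulting
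rate to second order in the scattering vertex, using the Born and Markov
approximations and leaving out the interaction of the phonons among
themselves. The joint effect of anharmonicity and distortion on the
zero-phonon line had also been considered in impurity spectroscopy
\cite{tehver}. The nonperturbative theories of that line
\cite{osadko,hizhnyakov,muljarov} treat a coupling that is at most
quadratic in the phonon operators, so that the phonons remain free in each
system state. Decoherence by a nonlinear bath built from a double-well
oscillator was studied in Ref.~\cite{montina}.

The closest rigorous quantum results concern return to equilibrium, and
they need a small parameter. For an anharmonic oscillator in a heat bath
this is the size of the bounded anharmonic potential
\cite{maassen,botvich,koenenberg}. For the strongly coupled spin-boson
model it is the tunneling amplitude \cite{kms}. See
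Ref.~\cite{moller} for the problems that arise without a small parameter,
and Ref.~\cite{jpclassical} for classical systems. As far as we know, the
fate of the plateau under the exact dynamics of an anharmonic reservoir has
not been determined.

Here we determine it. The idea is that a surviving coherence must be
invisible both to the waves that enter the anharmonic region and to those
that leave it. These waves differ by the radiation of the anharmonic force,
so the force must be the same in the two system states. Together with the
escape of excitations from the region, this leads to our first result, a
necessary and sufficient condition for exponential dephasing with no small
parameter. Our second result is a convergent expansion of the rate in
which the anharmonicity of the reservoir is kept exactly. The rate of
Ref.~\cite{machnikowski} is one term of its weak-anharmonicity limit. All
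proofs are in the auxiliary material.

We set $\hbar$, $k_{\mathrm B}$ and the speed of sound to 1, and
$\beta=1/T$. Consider acoustic phonons,
$\HB=\int d^{3}k\,k\,b_{\kk}^{\dag}b_{\kk}$, and the strains averaged
around $N$ distinct points $\bm r_{i}$,
\begin{equation}\label{q}
q_{i}=\int d^{3}k\,\sqrt{k}\,\bigl[
e^{-i\kk\cdot\bm r_{i}-l_{i}^{2}k^{2}/4}\,b_{\kk}^{\dag}+\mathrm{H.c.}\bigr],
\qquad l_{i}>0 .
\end{equation}
These operators commute and have the super-Ohmic spectral matrix
\begin{equation}\label{J}
J_{ii'}(\omega)=4\pi\omega^{3}e^{-(l_{i}^{2}+l_{i'}^{2})\omega^{2}/4}\,
\frac{\sin\omega r_{ii'}}{\omega r_{ii'}},
\qquad r_{ii'}=|\bm r_{i}-\bm r_{i'}| .
\end{equation}
The Gaussian form is chosen for definiteness; what the proofs need are the
properties (P1) and (P2) stated in the auxiliary material. The Hamiltonian
is
\begin{equation}\label{H}
H=\sum_{j=0,1}|j\ra\!\la j|\otimes H_{j},\qquad
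H_{j}=\epsilon_{j}+\HB+c_{j}\cdot q+U(q),
\end{equation}
with arbitrary $c_{j}\in\mathbb R^{N}$. The anharmonic potential $U$ is any
bounded real function with a bounded continuous gradient. A purely cubic
potential has no thermal state and must be modified at large amplitudes.
Our $U$ may equal a cubic, or any other polynomial, up to arbitrarily large
amplitudes. The number $N$ is finite but may be macroscopic.

A Weyl transformation removes the linear term from $H_{j}$ and leaves, up
to a constant, $\HB+U_{j}(q)$, where
\begin{equation}\label{shift}
U_{j}(q)=U(q+y_{j}),\qquad y_{j}=-\chi c_{j},\qquad
\chi=2\int_{0}^{\infty}\frac{J(\omega)}{\omega}\,d\omega .
\end{equation}
We write $d=y_{0}-y_{1}$ for the relative polaron displacement and
$V=U_{0}-U_{1}$. Suppose that the reservoir is in equilibrium with the
system in the state $|1\ra$ when a fast pulse creates a superposition. Then
\[
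F(t)=\rho_{10}(t)/\rho_{10}(0)=\la e^{iH_{0}t}e^{-iH_{1}t}\ra .
\]
For $U=0$, $|F(t)|$ tends to the plateau
\[
F_{\mathrm h}=\exp\Bigl[-\int_{0}^{\infty}\frac{d\omega}{\omega^{2}}
\coth\frac{\beta\omega}{2}\,
(c_{0}-c_{1})\cdot J(\omega)(c_{0}-c_{1})\Bigr]>0 .
\]
More general initial states are the \textit{normal} ones, given by density
matrices in the thermal representation of the reservoir. They may contain
arbitrary system-reservoir correlations.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $T>0$.}

\textit{(a) If $U(q+d)\ne U(q)$ for some $q$, there are $C,\gamma>0$ such
that}
\begin{equation}\label{main}
|F(t)|\le Ce^{-\gamma t}\qquad(t\ge0).
\end{equation}
\textit{Moreover, $\rho_{10}(t)\to0$ for every normal initial state.}

\textit{(b) If $U(q+d)=U(q)$ for all $q$, then $|F(t)|$ converges
exponentially to a limit that is at least
$e^{-4\beta\sup|U|}F_{\mathrm h}>0$.}
\medskip

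Thus no cancellation between orders of perturbation theory and no
self-trapping in a deep well can restore the plateau. It survives only if
an exact symmetry protects it. The proof also shows that the anharmonic
reservoir itself returns to equilibrium, exponentially fast on a dense set
of states, however large $U$ is.

Next we turn to the rate. It is convenient to regard $U_{1}$ and $V$ as
independent functions, which the proofs allow. Let
$\|V\|_{1}=\sup|V|+\sup|\nabla V|$. The average $\la\cdot\ra_{1}$ and the
time dependence below refer to the full anharmonic Hamiltonian
$\HB+U_{1}$.

\medskip\noindent\textbf{Theorem 2.} \textit{Fix $T>0$ and any $U_{1}$.
There are $\delta,\gamma_{1}>0$ such that, for $\|V\|_{1}<\delta$,}
\begin{equation}\label{single}
F(t)=Z\,e^{iEt-t/T_{2}}+O(e^{-\gamma_{1}t}),\qquad 1/T_{2}<\gamma_{1},
\end{equation}
\textit{with $E$ real. At fixed $d$, $Z$ has a positive limit as $V\to0$.
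The rate is the sum of a convergent power series in $V$,}
\begin{equation}\label{rate}
\frac1{T_{2}}=\eta+O(\|V\|_{1}^{3}),\qquad
\eta=\frac12\int_{-\infty}^{\infty}
\bigl[\la V\,V(t)\ra_{1}-\la V\ra_{1}^{2}\bigr]dt .
\end{equation}
\textit{If $V$ is a fixed nonconstant function and $U_{1}$ is replaced by
$\lambda U_{1}$, then $\eta$ is analytic in $\lambda$ on the whole real
axis and strictly positive except possibly at isolated points.}
\medskip

For weak anharmonicity, $U\to\lambda U$ with $\lambda\to0$ at any fixed
displacement, the same proof gives
$1/T_{2}=\lambda^{2}\eta_{\mathrm h}+O(\lambda^{3})$, where
\begin{equation}\label{multi}
\eta_{\mathrm h}=\pi\sum_{m\ge2}\frac1{m!}\int_{\mathbb R^{m}}d^{m}\omega\;
\delta(\omega_{1}+\dots+\omega_{m})\;
V^{(m)}\cdot\bigl[S(\omega_{1})\otimes\dots\otimes S(\omega_{m})\bigr]V^{(m)} .
\end{equation}
Here $S(\omega)=J(\omega)/(1-e^{-\beta\omega})$, and $V^{(m)}$ is the
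tensor of $m$th derivatives, at $y=0$, of the harmonic thermal average of
$V(q+y)$. The two-phonon term is
\[
\pi\int_{0}^{\infty}d\omega\;n_{\omega}(n_{\omega}+1)\,
\mathrm{Tr}\bigl\{[V^{(2)}J(\omega)]^{2}\bigr\},
\]
with $n_{\omega}$ the Bose function. For a cubic vertex $w$ one has
$V^{(2)}=w\cdot d$, and this term is Eq.~(5) of Ref.~\cite{machnikowski}
written in the site basis.

As an example, take an electron shared by two dots of size $l$ centered at
$\bm R_{0}$ and $\bm R_{1}$, a distance $D>0$ apart. In the state $|j\ra$
it couples with strength $\kappa\ne0$ to the strain at $\bm R_{j}$. We
count these two strains among the $q_{i}$. The other sites, which we assume
are not all in one plane, carry the potential $U=\sum_{i}u(q_{i})$ with $u$
not periodic. At these sites
\[
d_{i}\propto\kappa\Bigl[e^{-|\bm r_{i}-\bm R_{1}|^{2}/(l^{2}+l_{i}^{2})}
-e^{-|\bm r_{i}-\bm R_{0}|^{2}/(l^{2}+l_{i}^{2})}\Bigr],
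\]
which vanishes only on the plane midway between the dots. Case (b) would
make each $u(q_{i}+d_{i})-u(q_{i})$ constant, hence zero because $u$ is
bounded, and this is excluded. So the electron localizes exponentially at
every distance, coupling and positive temperature.

Now let $\bm R_{0}$ approach $\bm R_{1}$ along a line, with $u$ having
three bounded derivatives. Then $V=d\cdot\nabla U_{1}+O(D^{2})$, and
Theorem 2 gives $1/T_{2}=aD^{2}+O(D^{3})$. The coefficient $a$ is positive
except possibly at isolated values of the overall strength of $U$. The
quadratic law found in Ref.~\cite{machnikowski} therefore extends to
strongly anharmonic reservoirs.

The example of Ref.~\cite{machnikowski} involves a distortion of
dispersionless optical modes, which scatters acoustic phonons. Such modes
have no linear damping, but the argument for complete dephasing still
applies.

\medskip\noindent\textbf{Theorem 3.} \textit{Add to each site an optical
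oscillator $Q_{i}$, all of the same frequency, and let
$U=w\sum_{i}\psi(Q_{i})\psi(q_{i})^{2}$, where $w\ne0$ and
$\psi(x)=x_{0}\tanh(x/x_{0})$ with any $x_{0}>0$. Let the system couple
linearly to the $Q_{i}$ only, with different couplings in its two states.
Then $\rho_{10}(t)\to0$ for every $T>0$ and every normal initial state.}
\medskip

These results have limits. The constant $\gamma$ comes from a compactness
argument, so we can compute the rate only in the range of Theorem 2, and
Theorem 3 gives no rate. The estimates are not uniform in $N$. They
therefore do not cover an infinite, uniformly anharmonic crystal, or the
logarithmic growth of the rate at large $D$ predicted for it
\cite{machnikowski}. We also use the boundedness of $U$ and the fact that
the acoustic spectrum has no upper edge.

Within these limits, the change of decoherence scenario is an exact
property of the Hamiltonian. For spectroscopy, Eq.~(\ref{main}) means that
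the line shape is analytic in frequency, so that no sharp zero-phonon
component is left at any $T>0$. For quantum information storage, it means
that the plateau is a transient. For the theory of measurement, it shows
that complete einselection needs neither an Ohmic coupling nor a Markov
assumption: a single nonperiodic anharmonic site displaced by the system is
enough.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\begin{center}
{\large\bf Derivation of the decay laws}
\end{center}

\begin{quote}
This auxiliary material proves Theorems 1--3. We first show that the
coherence tends to zero, then that the decay is exponential, and finally we
compute the rate. The first step uses asymptotic fields, a standard tool of
scattering theory \cite{hk}. The weight used in the second step is modeled
on the escape functions of hyperbolic dynamics \cite{frs}.
\end{quote}

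\textit{1. Thermal representation.}
We use the Araki-Woods representation \cite{aw} in the form of
Ref.~\cite{jp}. The Hilbert space is the Fock space over
$\mathfrak h=L^{2}(\mathbb R\times S^{2},d\omega\,d\bm n)$, and its vacuum
$\Omega$ is the harmonic thermal state. We write $\Gamma$ and $d\Gamma$ for
second quantization, and
\[
\phi(f)=a(f)+a^{\dag}(f),\quad W(f)=e^{i\phi(f)},\quad
\LB=d\Gamma(\omega),\quad f_{t}=e^{i\omega t}f .
\]
The reservoir observables form the von Neumann algebra $\M$ generated by
the $W(f)$ with $f$ in the real subspace
\[
\mathfrak r=\bigl\{f\in\mathfrak h:\
f(-\omega,\bm n)=-e^{-\beta\omega/2}\,\overline{f(\omega,\bm n)}\bigr\}.
\]
This algebra has a trivial center. Because $T>0$, the vector $\Omega$ is
cyclic both for $\M$ and for its commutant $\M'$.

The coordinates (\ref{q}) are $q_{i}=\phi(G_{i})$, where
\[
G_{i}(\omega,\bm n)=\omega\Bigl(\frac{\omega}{1-e^{-\beta\omega}}\Bigr)^{1/2}
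e^{-i\omega\bm n\cdot\bm r_{i}-l_{i}^{2}\omega^{2}/4},\qquad
\int d\bm n\;\overline{G_{i}}\,G_{i'}=S_{ii'}(\omega).
\]
The matrix $S$ is real and symmetric, and $S(\omega)-S(-\omega)=J(\omega)$.
The mirror images of the $q_{i}$ under the modular conjugation are
$\tilde q_{i}=\phi(\tilde G_{i})$, with
$\tilde G_{i}=e^{-\beta\omega/2}G_{i}$. Let $x$ be the Fourier variable
conjugate to $\omega$, with the sign for which $f_{t}(x)=f(x-t)$. We need
two properties.

(P1) For some $\theta>0$, the functions $G_{i}$, $\tilde G_{i}$ and
$G_{i}/\omega$ lie in the domain of $e^{\theta|x|}$.

(P2) $J(\omega)$ is positive definite for all $\omega>0$.

Property (P1) holds for $\theta<2\pi T$, since these functions are analytic
for $|\im\omega|<2\pi T$ and have Gaussian decay. For (P2), suppose that
$\sum_{i}z_{i}e^{-i\omega\bm n\cdot\bm r_{i}}=0$ for all $\bm n$. Restrict
$\bm n$ to a great circle in a plane on which the $\bm r_{i}$ have distinct
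projections, with polar coordinates $(\varrho_{i},\vartheta_{i})$. Continue
the angle to $\vartheta+i\zeta$. The terms then have moduli
$|z_{i}|\exp[-\omega\varrho_{i}\sin(\vartheta-\vartheta_{i})\sinh\zeta]$.
For generic $\vartheta$ the exponents are distinct, so letting
$\zeta\to\infty$ shows that all $z_{i}$ vanish.

The commutation relations give
\begin{equation}\label{weyl}
W(f)\,q\,W(f)^{\dag}=q+s(f),\qquad s_{i}(f)=2\,\im\la G_{i},f\ra .
\end{equation}
For $y\in\mathbb R^{N}$ put
$p_{y}=i(\chi^{-1}y)\cdot G/\omega\in\mathfrak r$. The operators $W(p_{y})$
commute with each other. Conjugation by $W(p_{y})$ sends $q$ to $q+y$ and
$\LB$ to $\LB+\chi^{-1}y\cdot q+\mathrm{const}$, which proves
Eq.~(\ref{shift}).

For $X\in\M$ define the following elements of $\M$:
\[
\tau_{t}^{j}(X)=e^{it(\LB+U_{j})}Xe^{-it(\LB+U_{j})},\qquad
\alpha_{t}(X)=e^{it(\LB+U_{0})}Xe^{-it(\LB+U_{1})} .
\]
Since $U_{1}$ is bounded, Araki's perturbation theorem \cite{djp} applies.
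It states that the equilibrium state of $\tau^{1}$ is given by a unit vector
$\Omega_{1}$, cyclic and separating for $\M$, which is annihilated by
$L_{1}=\LB+U_{1}(q)-U_{1}(\tilde q)$, and that $L_{1}$ generates
$\tau^{1}$. With $L=L_{1}+V(q)$, the Dyson series gives
$e^{itL}e^{-itL_{1}}=\alpha_{t}(1)$, and hence
\begin{equation}\label{impl}
e^{itL}X\Omega_{1}=\alpha_{t}(X)\Omega_{1}.
\end{equation}
Up to a phase linear in $t$,
\begin{equation}\label{F}
e^{iH_{0}t}e^{-iH_{1}t}
=W(p_{y_{0}})^{\dag}\,\alpha_{t}\bigl(W(p_{d})\bigr)\,W(p_{y_{1}}),
\qquad
F(t)=\la\Psi_{d},e^{itL}\Psi_{d}\ra,\quad \Psi_{d}=W(p_{d})\Omega_{1}.
\end{equation}
If $U(q+d)-U(q)$ is constant, it is zero, because $U$ is bounded. So $V$ is
nonconstant in case (a), and $V=0$ in case (b). We set
\[
E_{t}=e^{itL}\ \ \text{in case (a)},\qquad
E_{t}=e^{itL_{1}}-|\Omega_{1}\ra\!\la\Omega_{1}|\ \ \text{in case (b)}.
\]
In both cases $\|E_{t}\|\le1$ and $E_{t}E_{t'}=E_{t+t'}$.

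\medskip
\textit{2. Asymptotic fields.}
Put $\sigma_{f}(t)=s(f_{-t})$, and call $f\in\mathfrak r$ \textit{regular}
if $\sigma_{f}$ is integrable. By (P1), $G_{i}$ and $p_{y}$ are regular. So
are the smooth $f$ with compact support away from $\omega=0$, which are
dense in $\mathfrak r$. By Eq.~(\ref{weyl}),
\[
\frac{d}{dt}\tau_{t}^{j}\bigl(W(f_{-t})\bigr)
=i\tau_{t}^{j}\Bigl(\bigl[U_{j}(q)-U_{j}(q+\sigma_{f}(t))\bigr]W(f_{-t})\Bigr).
\]
The norm of the right side is at most $|\sigma_{f}(t)|\sup|\nabla U_{j}|$.
For regular $f$ the limits
$W_{\pm}^{j}(f)=\lim_{t\to\pm\infty}\tau_{t}^{j}(W(f_{-t}))$ therefore
exist in norm. They satisfy
$\tau_{t}^{j}(W_{\pm}^{j}(f))=W_{\pm}^{j}(f_{t})$. Dominated convergence
gives, in the strong topology,
\begin{equation}\label{expand}
W_{\pm}^{j}(\varepsilon f)=W(\varepsilon f)
-i\varepsilon\int_{0}^{\pm\infty}
\sigma_{f}(t)\cdot\tau_{t}^{j}(\nabla U_{j})\,dt+o(\varepsilon).
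\end{equation}
Let $\mathcal I_{\pm}$ be the set of $v\in\M$ such that
$W_{\pm}^{0}(f)\,v=v\,W_{\pm}^{1}(f)$ for all regular $f$. Both sets are
weakly closed and invariant under $\alpha_{t}$.

\medskip\noindent\textbf{Lemma 1.} \textit{If
$v\in\mathcal I_{+}\cap\mathcal I_{-}$, then $v$ is a multiple of the
identity. In case (a), $v=0$.}

\textit{Proof.} Define the bounded, strongly continuous function
\[
K(t)=\tau_{t}^{0}(\nabla U_{0})\,v-v\,\tau_{t}^{1}(\nabla U_{1}).
\]
Equation (\ref{expand}) shows that, for both signs,
\begin{equation}\label{delta}
\delta_{f}(v):=\frac{d}{d\varepsilon}
W(\varepsilon f)\,v\,W(\varepsilon f)^{\dag}\Big|_{\varepsilon=0}
=i\int_{0}^{\pm\infty}\sigma_{f}(t)\cdot K(t)\,dt .
\end{equation}
Subtracting the two versions gives
$\int_{\mathbb R}\sigma_{f}\cdot K\,dt=0$.

Take $f=h(\omega)\cdot G$, where
$h\in C_{c}^{\infty}(\mathbb R\setminus\{0\};\mathbb C^{N})$ and
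$h(-\omega)=\overline{h(\omega)}$. Then $f$ is regular and
\[
\sigma_{f}(t)=-i\int J(\omega)h(\omega)e^{-i\omega t}d\omega .
\]
By (P2), every real function whose Fourier transform lies in
$C_{c}^{\infty}(\mathbb R\setminus\{0\})$ arises in this way. Hence each
matrix element of $K$ has its Fourier transform supported at $\omega=0$. It
is a bounded polynomial in $t$, so $K(t)=K$ is constant.

By the Riemann-Lebesgue lemma, $\int_{0}^{t}e^{i\omega t'}G_{i}\,dt'$
converges weakly to $iG_{i}/\omega$. So Eq.~(\ref{delta}) becomes
\begin{equation}\label{delta2}
\delta_{f}(v)=2i\sum_{i}\im\la iG_{i}/\omega,f\ra\,K_{i}.
\end{equation}
Note that $\delta_{f}(v)=0$ implies $[W(f),v]=0$, by the group property in
$\varepsilon$. For $f=p_{y}$ the scalar products in Eq.~(\ref{delta2}) are
real, so $v$ commutes with all $W(p_{y})$. For $f=G_{i}$ we get
$\delta_{G_{i}}(v)=-i(\chi K)_{i}$. Conjugations by Weyl operators commute
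with each other and $\chi$ is invertible, so $K$ also commutes with all
$W(p_{y})$. Conjugating $K=K(0)$ gives
\[
K=\nabla U_{0}(q+y)\,v-v\,\nabla U_{1}(q+y)\qquad\text{for all }y .
\]
Average the $i$th component over a segment of length $R$ on the $y_{i}$
axis. This yields
\[
\|K_{i}\|\le2\|v\|\bigl(\sup|U_{0}|+\sup|U_{1}|\bigr)/R ,
\]
so $K=0$. By Eq.~(\ref{delta2}), $v$ now commutes with $W(f)$ for all
regular $f$. It lies in the center of $\M$ and is a scalar. Finally, $K=0$
reads $v\,\nabla V(q)=0$. The joint spectrum of $q$ is invariant under
translations and so equals $\mathbb R^{N}$. Hence $v=0$ unless $V$ is
constant. $\square$

\medskip\noindent\textbf{Lemma 2.} \textit{For $Y\in\M$, every weak limit
point of $\alpha_{t}(Y)$ as $t\to\pm\infty$ lies in $\mathcal I_{\pm}$.}

\textit{Proof.} We first show that $[W(f_{t}),Y]\to0$ strongly as
$|t|\to\infty$. For linear combinations of Weyl operators this holds in
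norm, by the Riemann-Lebesgue lemma. By Kaplansky's density theorem, $Y$
differs from such a combination by an operator $\Delta$ with
$\|\Delta\|\le2\|Y\|$ and $\|\Delta\Omega\|$ as small as we wish.

Given $\varepsilon>0$, choose $Y'\in\M'$ with
$\|W(f)\Omega-Y'\Omega\|\le\varepsilon$. This is possible because $T>0$.
Since $W(f_{t})\Omega=e^{it\LB}W(f)\Omega$ and
$e^{it\LB}Y'e^{-it\LB}\in\M'$, we have for all $t$
\[
\|[W(f_{t}),\Delta]\Omega\|
\le(1+\|Y'\|)\,\|\Delta\Omega\|+2\varepsilon\|Y\| .
\]
Hence $[W(f_{t}),Y]\Omega\to0$. The commutators are uniformly bounded
elements of $\M$ and $\M'\Omega$ is dense, so they tend to zero strongly.

Now use the identity
\[
\tau_{t}^{0}\bigl(W(f_{-t})\bigr)\alpha_{t}(Y)
-\alpha_{t}(Y)\,\tau_{t}^{1}\bigl(W(f_{-t})\bigr)
=\alpha_{t}\bigl([W(f_{-t}),Y]\bigr).
\]
By Eq.~(\ref{impl}), the right side applied to $\Omega_{1}$ tends to zero.
A weak limit point $v$ thus satisfies
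$[W_{\pm}^{0}(f)v-vW_{\pm}^{1}(f)]\Omega_{1}=0$, and $\Omega_{1}$ is
separating. $\square$

\medskip
\textit{3. Complete dephasing.}
Take $X\in\M$, with $\la X\ra_{1}=0$ in case (b). Bounded sets in $\M$ are
weakly sequentially compact. Suppose that $\alpha_{t_{n}}(X)\to Y$ weakly
for some $t_{n}\to+\infty$. By Lemma 2, $Y\in\mathcal I_{+}$. Pass to a
subsequence along which $\alpha_{-t_{n}}(Y)$ has a weak limit $v$. Then
$v\in\mathcal I_{-}$ by Lemma 2, and $v\in\mathcal I_{+}$ because this set
is closed and invariant. By Eq.~(\ref{impl}),
\begin{equation}\label{back}
\la X\Omega_{1},v\Omega_{1}\ra
=\lim_{n}\la e^{it_{n}L}X\Omega_{1},Y\Omega_{1}\ra=\|Y\Omega_{1}\|^{2}.
\end{equation}
By Lemma 1 the left side vanishes in both cases, so $Y=0$. Therefore
$\alpha_{t}(X)\to0$ weakly. In case (a), Eq.~(\ref{F}) now gives
$\rho_{10}(t)\to0$ in every normal state. Since $\M\Omega_{1}$ is dense, we
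also have in both cases
\begin{equation}\label{weak}
E_{t}\to0\ \text{ weakly as }t\to\infty .
\end{equation}

\medskip
\textit{4. Escape of excitations.}
For a one-particle operator $r$ let
$\|\Psi\|_{r}=\|d\Gamma(r^{\dag}r)^{1/2}\Psi\|$. If $r$ is bounded and
$\{e_{n}\}$ is an orthonormal basis, then
$\|\Psi\|_{r}^{2}=\sum_{n}\|a(r^{\dag}e_{n})\Psi\|^{2}$. Write $L=\LB+I$.
The commutator
\begin{equation}\label{comm}
[a(f),I]=\sum_{i}\Bigl[\la f,G_{i}\ra\,\partial_{i}U_{0}(q)
-\la f,\tilde G_{i}\ra\,\partial_{i}U_{1}(\tilde q)\Bigr]
\end{equation}
is bounded. The Dyson series then gives, on the domain of $a(f_{-t})$,
\[
a(f)e^{itL}=e^{itL}a(f_{-t})
+i\int_{0}^{t}e^{it'L}\,[a(f_{-t'}),I]\,e^{i(t-t')L}dt' .
\]
Put $f=r^{\dag}e_{n}$ and apply Minkowski's inequality to the sum over $n$:
\begin{equation}\label{pull}
\|e^{itL}\Psi\|_{r}\le\|\Psi\|_{re^{i\omega t}}
+C_{U}\|\Psi\|\sum_{g\in\{G_{i},\tilde G_{i}\}}
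\Bigl|\int_{0}^{t}\|rg_{t'}\|\,dt'\Bigr| ,
\end{equation}
where $C_{U}=\max_{j}\sup|\nabla U_{j}|$. By monotone convergence this also
holds for $r=e^{\mp\theta x}$, for which
$\|rg_{t}\|=e^{\mp\theta t}\|rg\|$.

Define the commuting operators
\[
A=1+d\Gamma(e^{-2\theta x})^{1/2},\qquad
B=1+d\Gamma(e^{2\theta x})^{1/2}.
\]
They weigh the incoming and the outgoing excitations, respectively.
Equation (\ref{pull}) and (P1) give, for $t\ge0$,
\begin{equation}\label{lyap}
\|AE_{t}\Psi\|\le e^{-\theta t}\|A\Psi\|+C_{0}\|\Psi\|,\qquad
\|BE_{t}^{\dag}\Psi\|\le e^{-\theta t}\|B\Psi\|+C_{0}\|\Psi\| ,
\end{equation}
at first with $e^{itL}$ or $e^{itL_{1}}$ in place of $E_{t}$.

Apply this to $L_{1}$ and a vector $\Psi$ in the domains of $A$ and $B$
with $\la\Omega_{1},\Psi\ra=1$. By Eq.~(\ref{weak}) for $V=0$,
$e^{\pm itL_{1}}\Psi\to\Omega_{1}$ weakly, while
$\|Ae^{itL_{1}}\Psi\|$ and $\|Be^{-itL_{1}}\Psi\|$ stay bounded. Hence
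$\Omega_{1}$ lies in both domains. After enlarging $C_{0}$,
Eq.~(\ref{lyap}) therefore holds in case (b) as well. The vector $\Psi_{d}$
also lies in both domains, because
$\|W(p_{d})\Psi\|_{r}\le\|\Psi\|_{r}+\|rp_{d}\|\,\|\Psi\|$. Put
$C_{1}=1+C_{0}$.

\medskip\noindent\textbf{Lemma 3.}
\textit{$\|B^{-1}E_{t}A^{-1}\|\to0$ as $t\to\infty$.}

\textit{Proof.} Let $\|\Psi\|=1$ and $\xi=e^{itL}A^{-1}\Psi$, so that
$\|A\xi\|\le C_{1}$. Let $\Pi$ be the spectral projection on
$AB\le\Lambda$. Then
\[
\|(1-\Pi)B^{-1}\xi\|=\|(1-\Pi)(AB)^{-1}A\xi\|\le C_{1}/\Lambda .
\]
On the range of $\Pi$ the particle positions obey
$\sum_{m}e^{\pm2\theta x_{m}}\le\Lambda^{2}$. So there are at most
$\Lambda^{2}$ particles, all with $|x|\le R=\theta^{-1}\ln\Lambda$.

Let $\pi_{n}$ be finite-rank projections increasing to the projection
$1_{R}$ on $|x|\le R$, and put $r=1_{R}-\pi_{n}$. We have
\[
1-\Gamma(1-r)\le d\Gamma(r),\qquad
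e^{-i\omega t}re^{i\omega t}\le\Lambda^{2}e^{-2\theta t}e^{-2\theta x}.
\]
Hence Eq.~(\ref{pull}) gives
\[
\|[1-\Gamma(1-r)]\xi\|\le\|\xi\|_{r}\le\Lambda e^{-\theta t}+\nu_{n},
\qquad
\nu_{n}=C_{U}\sum_{g}\int_{0}^{\infty}\|rg_{t}\|\,dt .
\]
The integrand is at most $\Lambda e^{-\theta t}\|e^{-\theta x}g\|$, so
$\nu_{n}\to0$ by dominated convergence. The operator
$\Pi\,\Gamma(1-r)=\Pi\,\Gamma(\pi_{n})$ has finite rank, since it involves
at most $\Lambda^{2}$ particles in finitely many modes. We have shown that
\[
\|B^{-1}\xi-B^{-1}\Pi\,\Gamma(\pi_{n})\xi\|
\le C_{1}/\Lambda+\nu_{n}+\Lambda e^{-\theta t}.
\]

Given $\varepsilon>0$, choose first $\Lambda$ and then $n$ large. Let
$\mathcal F$ be the projection on the finite-dimensional space spanned by
$B^{-1}\Omega_{1}$ and the range of $B^{-1}\Pi\,\Gamma(\pi_{n})$. Then
$\|(1-\mathcal F)B^{-1}E_{t}A^{-1}\|\le\varepsilon$ for all large $t$. The
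same argument for the adjoint, with $x$ and $t$ reversed, gives a
finite-rank projection $\mathcal F'$ with
$\|B^{-1}E_{t}A^{-1}(1-\mathcal F')\|\le\varepsilon$ for all large $t$.
Neither projection depends on $t$, so
$\|\mathcal FB^{-1}E_{t}A^{-1}\mathcal F'\|\to0$ by Eq.~(\ref{weak}). The
upper limit of the norm in the lemma is thus at most $2\varepsilon$.
$\square$

\medskip
\textit{5. Proof of Theorem 1.}
Let $\Theta=(A/B)^{1/3}$ and $\|X\|_{\Theta}=\|\Theta X\Theta^{-1}\|$.
Since $A$ and $B$ commute, the three-lines theorem shows that
$\ln\|A^{a}B^{b}XB^{-b}A^{-a}\|$ is convex in $(a,b)$. The point
$(1/3,-1/3)$ is the centroid of $(1,0)$, $(0,-1)$ and $(0,0)$. Hence, for
any bounded operator $X$,
\begin{equation}\label{interp}
\|X\|_{\Theta}^{3}\le\|AXA^{-1}\|\;\|B^{-1}XB\|\;\|X\| .
\end{equation}
Let $P_{A}$ and $P_{B}$ project on $A\le\Lambda$ and $B\le\Lambda$, and
split
\[
E_{t}=E_{t}(1-P_{A})+(1-P_{B})E_{t}P_{A}+P_{B}E_{t}P_{A}.
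\]
By Eq.~(\ref{lyap}), all three factors in Eq.~(\ref{interp}) are at most
$C_{1}$, both for $E_{t}$ and for each of the three terms. In addition, the
first factor of the first term and the second factor of the second term are
at most $e^{-\theta t}+C_{0}/\Lambda$. The third factor of the third term is
at most $\Lambda^{2}\|B^{-1}E_{t}A^{-1}\|$.

Letting $t\to\infty$ and then $\Lambda\to\infty$, we find
$\|E_{t}\|_{\Theta}\to0$. Choose $t_{0}$ with
$\|E_{t_{0}}\|_{\Theta}\le1/4$. The semigroup property gives
$\|E_{t}\|_{\Theta}\le4C_{1}e^{-\gamma t}$ with $\gamma=(\ln4)/t_{0}$.
Since $\Theta\le A$ and $\Theta^{-1}\le B$,
\begin{equation}\label{exp}
|\la\Phi,E_{t}\Psi\ra|\le4C_{1}e^{-\gamma t}\,\|B\Phi\|\,\|A\Psi\| .
\end{equation}
Taking $\Phi=\Psi=\Psi_{d}$ proves (a). In case (b), Eq.~(\ref{exp})
expresses exponential return to equilibrium, and it gives
$|F(t)|\to|\la W(p_{d})\ra_{1}|^{2}$.

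It remains to bound this limit. The imaginary-time Dyson series for the
perturbed equilibrium state \cite{djp} converges for bounded $U_{1}$.
Evaluating each term by Wick's theorem gives
\[
\la W(p_{d})\ra_{1}=e^{-\|p_{d}\|^{2}/2}\;
\frac{\mathbb E\exp\bigl[-\int_{0}^{\beta}
U_{1}(q(\tau)+\mu(\tau))\,d\tau\bigr]}
{\mathbb E\exp\bigl[-\int_{0}^{\beta}U_{1}(q(\tau))\,d\tau\bigr]},
\qquad \mu_{i}(\tau)=i\la p_{d},e^{-\tau\omega}G_{i}\ra .
\]
Here $q(\tau)$ is the real Gaussian process with the harmonic
imaginary-time covariance. The shift $\mu$ is real because $S$ is real. So
the ratio is at least $e^{-2\beta\sup|U|}$. Since
$e^{-\|p_{d}\|^{2}}=F_{\mathrm h}$, this proves (b). $\square$

\medskip
\textit{6. Proof of Theorem 2.}
We work in the Hilbert space with norm $\|\Theta\Psi\|$. There
$e^{itL_{1}}$, $t\ge0$, is a bounded and weakly continuous semigroup, hence
strongly continuous. By case (b), it equals
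$|\Omega_{1}\ra\!\la\Omega_{1}|+E_{t}$ with
$\|E_{t_{0}}\|_{\Theta}\le1/4$. As in Eq.~(\ref{comm}),
\[
\|V(q)\Psi\|_{r}\le\|V\|_{1}
\Bigl(\|\Psi\|_{r}+\|\Psi\|\sum_{i}\|rG_{i}\|\Bigr).
\]
So Eq.~(\ref{interp}) gives
$\|V(q)\|_{\Theta}\le\mathrm{const}\,\|V\|_{1}$, and likewise for functions
of $\tilde q$. The Dyson series of $e^{itL}$ in $V$ therefore converges in
this space.

We apply analytic perturbation theory \cite{kato} to $e^{it_{0}L}$. For
small $\|V\|_{1}$ it has one simple eigenvalue near 1, and the rest of its
spectrum lies in the open disk of radius $1/2$. The eigenvalue and its
rank-one projection $P_{V}$ are analytic in $V$. As $P_{V}$ commutes with
the semigroup,
\[
e^{itL}=e^{izt}P_{V}+O(2^{-t/t_{0}}),
\]
where $z$ is analytic in $V$ and vanishes at $V=0$. This is
Eq.~(\ref{single}), with $\gamma_{1}=(\ln2)/t_{0}$, $1/T_{2}=\im z$, and
\[
Z=\la\Psi_{d},P_{V}\Psi_{d}\ra=|\la W(p_{d})\ra_{1}|^{2}+O(\|V\|_{1}).
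\]
On the complement of $\Omega_{1}$ the inverse of $-iL_{1}$ is
$\int_{0}^{\infty}E_{t}\,dt$. The second-order formula for an isolated
eigenvalue thus reads
\[
iz=i\la V\ra_{1}-\int_{0}^{\infty}\la V\Omega_{1},E_{t}V\Omega_{1}\ra\,dt
+O(\|V\|_{1}^{3}).
\]
Its real part is Eq.~(\ref{rate}).

Next consider
$L(\lambda,\varepsilon)=\LB+\lambda[U_{1}(q)-U_{1}(\tilde q)]
+\varepsilon V(q)$. Case (b) holds at every real $\lambda_{0}$. The same
argument therefore makes $z(\lambda,\varepsilon)$ jointly analytic near
each point $(\lambda_{0},0)$. For real arguments
$\im z=\varepsilon^{2}\eta(\lambda)+O(\varepsilon^{3})$, so $\eta$ is
analytic on $\mathbb R$. Setting $\varepsilon=\lambda$ gives
$1/T_{2}=\lambda^{2}\eta(0)+O(\lambda^{3})$.

To evaluate $\eta(0)$, use the Hermite expansion
\[
V(q)\Omega=\sum_{m\ge0}\Phi_{m},\qquad
\Phi_{m}=\frac1{m!}V^{(m)}\cdot a^{\dag}(G)^{\otimes m}\,\Omega .
\]
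For $m\ge1$, inserting $e^{\theta x_{1}}e^{-\theta x_{1}}$ gives
\[
|\la\Phi_{m},e^{it\LB}\Phi_{m}\ra|
\le e^{-\theta|t|}\|A\Phi_{m}\|\,\|B\Phi_{m}\| .
\]
This is summable in $m$ and integrable in $t$. We may therefore integrate
term by term, which yields Eq.~(\ref{multi}). The term $m=1$ is absent
because $S(0)=0$. By (P2), every other term is positive unless
$V^{(m)}=0$. If they all vanish, $V$ is affine and bounded, hence constant.
So $\eta(0)>0$ for nonconstant $V$, and the zeros of $\eta$ are isolated.
Finally, $\eta\ge0$ because it is the integral of a positive-definite
function. $\square$

\medskip
\textit{7. Proof of Theorem 3.}
The algebra is now $\mathcal B(L^{2}(\mathbb R^{N}))\otimes\M$, represented
with the product thermal vector, and the free dynamics includes the optical
oscillators $(Q,P)$. Shifting these oscillators gives
$U_{j}=U(Q+y_{j},q)$ with $d=y_{0}-y_{1}\ne0$. Define $\mathcal I_{\pm}$
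with the acoustic Weyl operators only. Lemma 2 and Eq.~(\ref{back}) are
unchanged, because the optical operators commute with all $W(f)$. It is
therefore enough to show that every
$v\in\mathcal I_{+}\cap\mathcal I_{-}$ vanishes.

The proof of Lemma 1, with $\nabla=\nabla_{q}$, shows that $K=0$ and that
$v$ commutes with $\M$. So $v$ acts on the optical oscillators only, and
$K_{i}=0$ reduces to
\[
\psi(Q_{i}+y_{0i})\,v=v\,\psi(Q_{i}+y_{1i}).
\]
This has two consequences. First, $U_{0}v=vU_{1}$. Second, since $\psi$ is
injective, $e^{-id\cdot P}v$ commutes with all $Q_{i}$, so
$v=e^{id\cdot P}g(Q)$ for a bounded function $g$.

Both statements hold for every $\alpha_{t}(v)$, since
$\mathcal I_{+}\cap\mathcal I_{-}$ is invariant. By the first one and
Duhamel's formula, $\alpha_{t}(v)$ is the free evolution of $v$. After half
an optical period it equals $e^{-id\cdot P}g(-Q)$. By the second one, it
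also has the form $e^{id\cdot P}g_{1}(Q)$. Thus
$g(-Q)=e^{2id\cdot P}g_{1}(Q)$. Conjugation by $e^{ik\cdot Q}$ leaves the
left side unchanged and multiplies the right side by $e^{-2ik\cdot d}$.
Since $d\ne0$, both sides vanish, and $v=0$. $\square$

\end{document}
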